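\documentclass[letterpaper,12pt,reqno]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\title{Tolls and Damages with Many Goods:\\ A Sharp Scarcity Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A designer rations $N$ kinds of goods by charging tolls and lowering quality. For $N=2$, \citet{tok} shows that undamaged goods at market-clearing tolls maximize welfare when conditional anti-hazard rates are monotone. I extend this theorem to any number of goods and find where the extension stops. Under the $N$-good form of his condition, market-clearing tolls are uniquely optimal whenever total supply is at most $\sigma_D\approx0.8599$ of the population. With independent values, the bound rises to $\sigma_I\approx0.8812$. The latter constant is best possible for every $N\geq3$: above it, damages can be strictly optimal even though values are independent with log-concave distribution functions. For two goods, I prove the theorem for all supplies under a weaker distributional condition. None of the results requires mechanisms to be smooth.
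\end{abstract}

\section{Introduction}

Consider a city with several passport offices, each with a fixed number of appointments. It can hold down demand at an office with a booking fee or a morning queue, which cost every applicant the same. It can also let a backlog build up, which costs most to those who need the appointment most. \citet{tok} calls instruments of the first kind \emph{tolls} and those of the second kind \emph{damages}. His main theorem applies to a city with two offices. It says that if certain ratios of the value distribution are monotone, the city should avoid damages and set the tolls that clear the market, even when those tolls are pure waste. For independent values, the condition amounts to log-concavity of the two distribution functions.

This paper asks whether the advice is still right for a city with three offices, or thirty. The answer depends on a quantity that plays no role with two goods: the share $\sigma$ of the population that can be served.

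I start with two goods. Proposition \ref{prop:two} obtains Tokarski's conclusion from a weaker monotonicity condition, and without his assumptions that the monotonicity is strict, the density Lipschitz, and the mechanism piecewise smooth. I then allow any number of goods. Theorem \ref{th:1} shows that market-clearing tolls are uniquely optimal if $\sigma\leq\sigma_D\approx0.8599$, or if values are independent and $\sigma\leq\sigma_I\approx0.8812$. These bounds do not depend on the number of goods or on how supply is divided among them. Theorem \ref{th:2} shows that $\sigma_I$ cannot be raised for any $N\geq3$. Thus the two-good theorem does not extend to three goods without a restriction on supply, and for independent values I identify the exact restriction. For dependent values, I show only that the best constant lies between $\sigma_D$ and $\sigma_I$.

The reason a third good matters is that a cheap, damaged good attracts agents with low surplus and repels agents with high surplus. With three goods, the agents it attracts and those it repels can have different alternatives. Damaging one good can then move demand between the other two, lowering a toll that many people pay while barely raising another. The theorems measure how many people must be served before this can be worth the lost quality.

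On the technical side, the boundary curve that organizes the two-good analysis becomes a system of surfaces when $N\geq3$. I instead index agents by the utility they receive, so that the first-order conditions involve functions of one variable for every $N$. These conditions imply that a damaged good has a shadow price strictly between those of two other goods. Bounding the supply needed on each side of it yields the thresholds.

Section \ref{sec:lit} reviews earlier work and Section \ref{sec:model} sets up the model. Sections \ref{sec:two} and \ref{sec:many} state the results for two goods and for many. Section \ref{sec:proof} lays out the proof of Theorem \ref{th:1}, and Section \ref{sec:disc} concludes. The appendix contains all remaining proofs.

\section{Related literature}\label{sec:lit}

The closest paper is \citet{tok}, whose model I use. His Theorem 1 is the two-good result described above, and his Theorem 2 is a perturbation test showing that damages can help when values are positively affiliated. He remarks that the test generalizes to many goods, but does not extend the optimality theorem. I borrow several of his ideas: describing a mechanism by good-specific indirect utilities, reducing to the case of wasteful tolls, weighing inframarginal gains against marginal switchers, and comparing two boundaries that cross once and enclose equal masses.

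Welfare maximization with wasteful payments goes back to \citet{hr} and \citet{cond}, who treat one-dimensional types; \citet{bk} study the related question of when price controls raise consumer surplus. \citet{no} allow many goods and lotteries. With equal supplies and i.i.d.\ values drawn from a log-concave distribution function, they reduce the problem to one dimension. They also note that this class of distributions is preserved by increasing convex transformations, a property that underlies Lemma \ref{lem:dens} below. I exclude lotteries but impose no symmetry. \citet{tok2} studies many goods when tolls are unavailable, and \citet{dm} and \citet{yang} ask when a profit-maximizing seller uses damaged goods or other costly instruments.

\section{Model}\label{sec:model}

There are $N\geq2$ goods with supplies $s_i>0$, and $\sigma:=\sum_i s_i\leq1$. A unit mass of agents have values $v\in[0,1]^N$ with distribution function $F$. Throughout, $F$ has a continuous, strictly positive density $f$ on $[0,1]^N$.

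A mechanism gives type $v$ either nothing, at no toll, or a good $y(v)$ with quality $x(v)\in[0,1]$ and toll $c(v)\geq0$. Her utility $u(v)$ is zero in the first case and $x(v)v_{y(v)}-c(v)$ in the second. The mechanism is \emph{feasible} if no type prefers another type's option, $u\geq0$, and a mass of at most $s_i$ receives good $i$. Given a weight $\gamma\in[0,1]$ on toll revenue, the designer maximizes
\begin{equation}\label{eq:obj}
\int\bigl[u(v)+\gamma c(v)\bigr]\,dF(v) \tag{O}
\end{equation}
over all feasible measurable mechanisms. Uniqueness is understood up to a null set of types.

I regard $F$ as a distribution function on $\R^N$ and write $F_i$ and $F_{ij}$, $i\neq j$, for its right partial derivatives. These are integrals of $f$ over the remaining coordinates. In particular, both vanish when $v_i\geq1$.

\paragraph{Profiles.} A \emph{profile} $U=(U_1,\dots,U_N)$ consists of convex, nondecreasing, $1$-Lipschitz functions on $[0,1]$ with $U_i(0)=0$. Its welfare and demands are
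\[
W(U)=\int\max_iU_i(v_i)\,dF(v),\qquad
D_i(U)=\Pr\Bigl(U_i(v_i)>\max_{j\neq i}U_j(v_j)\Bigr).
\]
Its \emph{cutoffs} are $p_i=\max\{w:U_i(w)=0\}$. Since $U_i$ is strictly increasing above $p_i$, ties at positive utility have probability zero and $\sum_iD_i(U)=1-F(p)$. A profile is \emph{feasible} if $D(U)\leq s$, and \emph{optimal} if it maximizes $W$ among feasible profiles.

Every feasible mechanism yields a feasible profile with $u(v)=\max_iU_i(v_i)$: let $U_i(w)$ be the supremum of zero and the payoffs $xw-c$ from the options for good $i$. Conversely, a feasible profile is implemented by giving each type with positive utility her best good $i$ at quality $U_i'(v_i-)$ and toll $v_iU_i'(v_i-)-U_i(v_i)\geq0$. Optimal profiles therefore describe the optimal mechanisms for $\gamma=0$.

Good $i$ is \emph{undamaged} if $U_i(w)=(w-p_i)_+$, and \emph{damaged} otherwise. For tolls $q\in\R^N_+$, let $U^q_i(w)=(w-q_i)_+$. The \emph{market-clearing toll mechanism} offers every good at full quality, with tolls $c^*$ such that $D(U^{c^*})=s$.

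\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] An optimal profile exists. Every optimal profile has $p_i<1$ and $D_i(U)>0$ for all $i$.
\item[(ii)] Market-clearing tolls exist and are unique, and $U^{c^*}$ is the only maximizer of $W$ among feasible profiles with no damaged good.
\item[(iii)] If no optimal profile has a damaged good, then the market-clearing toll mechanism is the unique maximizer of \eqref{eq:obj} for every $\gamma\in[0,1]$.
\end{enumerate}
\end{lemma}

Parts (ii) and (iii) adapt the arguments around Lemma 1 of \citet{tok}.

\section{Two goods}\label{sec:two}

When $N=2$, the ratios $F_1/f$ and $F_2/f$ are the conditional inverse anti-hazard rates. \citet{tok} requires each to increase in both coordinates, strictly in at least one. Less is enough.

\begin{proposition}\label{prop:two}
Let $N=2$. Every optimal profile has an undamaged good. Suppose also that, for $i=1,2$, the ratio $F_i/f$ is nondecreasing on $(0,1)^2$ in $v_i$ and along the direction $(1,1)$. Then the market-clearing toll mechanism is uniquely optimal for all supplies and all $\gamma\in[0,1]$.
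\end{proposition}

The first claim needs no monotonicity. If both goods are damaged, the designer can restore quality to both, in proportions that keep demands fixed, until one is fully restored. Nobody loses from this. The boundary between the two goods then crosses the market-clearing boundary only once, and the two mechanisms can be compared directly.

\begin{example}\label{ex:1}
The density $f\propto e^{\kappa(v_1-v_2)^2}$ satisfies the condition of Proposition \ref{prop:two} for every $\kappa\geq0$. For large $\kappa$, it violates the condition of \citet[Theorem 1]{tok}.
\end{example}

\section{Many goods}\label{sec:many}

The ratio $F_{ij}(v)/F_i(v)$ is the anti-hazard rate of the value for good $j$, among agents who value good $i$ at $v_i$ and each remaining good $k$ at no more than $v_k$. I impose the following condition:
\begin{equation}\label{eq:M}
\text{for all } i\neq j,\quad F_{ij}/F_i \text{ is nonincreasing in every coordinate on }(0,1)^N. \tag{M}
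\end{equation}
For $N=2$, this is Tokarski's condition without strictness. For independent values, it says that every marginal distribution function is log-concave. It also allows for dependence.

\begin{example}\label{ex:2}
The density $f\propto e^{-\kappa v_1v_2\cdots v_N}$ satisfies \eqref{eq:M} for every $N$ and every $\kappa\geq0$.
\end{example}

\paragraph{When do tolls suffice?} For $X>0$, let $J(X)=X-1+e^{-X}\in(0,X)$, and define
\begin{equation}\label{eq:K}
K_D=\min_{X>0}\Bigl\{e^X+\frac{2}{J(X)}\Bigr\},\qquad
K_I=\min_{X>0}\Bigl\{e^X+\frac{J(X)}{J(X)-\log(1+J(X))}\Bigr\}.
\end{equation}
The minima exist because both expressions diverge as $X\to0$ and as $X\to\infty$. Numerically, $K_D\approx7.139$ and $K_I\approx8.420$. Set
\[
\sigma_D=1-1/K_D\approx0.8599,\qquad \sigma_I=1-1/K_I\approx0.8812 .
\]

\begin{theorem}\label{th:1}
Suppose \eqref{eq:M} holds. The market-clearing toll mechanism is uniquely optimal for every $\gamma\in[0,1]$ in each of the following cases:
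\begin{enumerate}
\item[(a)] $N=2$;
\item[(b)] $N$ is arbitrary and $\sigma\leq\sigma_D$;
\item[(c)] $N$ is arbitrary, values are independent, and $\sigma\leq\sigma_I$.
\end{enumerate}
Moreover, for any $N$ and any $\sigma<1$, every optimal profile has at least two undamaged goods.
\end{theorem}

\paragraph{Can the bound on supply be relaxed?} The constant in case (c) is the best possible.

\begin{theorem}\label{th:2}
Let $N\geq3$, $\sigma\in(\sigma_I,1)$, and $\gamma=0$. There are supplies adding up to $\sigma$ and independent values such that every optimal mechanism uses damages. The marginal distribution functions $G_i$ can be chosen to have strictly positive Lipschitz densities, with $G_i/G_i'$ strictly increasing.
\end{theorem}

In these markets, the values for any two of the goods satisfy all the distributional assumptions of Tokarski's theorem.

\paragraph{Why a third good matters.} In the construction, good 1 has a small supply. Most takers of good 2 are far from indifferent, so a slight fall in its demand permits a large cut in its toll. Good 3 has a crowd of agents at its participation margin, so it can absorb extra demand with almost no rise in its toll.

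Now lower both the quality and the toll of good 1, keeping its demand fixed. Agents with low surplus move in, and some of them come from good 2. Agents with high surplus move out, and hardly any of them go to good 2. Demand has thus been passed from good 2 to good 3. The takers of good 1 lose on average, but every taker of good 2 pays less. The gain exceeds the loss if goods 2 and 3 are both plentiful enough. The two terms defining $K_I$ correspond to these two requirements.

\section{Proof of Theorem \ref{th:1}}\label{sec:proof}

Case (a) follows from Proposition \ref{prop:two}. For the rest, assume \eqref{eq:M} and $\sigma<1$. By Lemma \ref{lem:basic}(iii), cases (b) and (c) follow once we show that an optimal profile can have a damaged good only if $\sigma$ exceeds the relevant threshold. The lemmas used along the way are proved in the appendix.

\paragraph{Indexing agents by utility.} Call a profile \emph{regular} if $0<p_i<1$ and $U_i'(p_i+)>0$ for all $i$.

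\begin{lemma}\label{lem:reg}
Every optimal profile is regular.
\end{lemma}

Given a regular profile, extend $U_i|_{[p_i,1]}$ to a convex bijection $\bar U_i:\R\to\R$, with slope $U_i'(p_i+)$ on the left and slope $1$ on the right. Let $t_i=\bar U_i^{-1}$. This function is concave, Lipschitz, and differentiable at $0$. It satisfies $t_i(0)=p_i$, and its right derivative $t_i'$ is at least $1$. For a utility level $u\geq0$, define
\[
E(u)=\frac{F(t(u))}{F(p)},\qquad
g_i(u)=\frac{F_i(t(u))\,t_i'(u)}{F(p)},\qquad
g_{ij}(u)=\frac{F_{ij}(t(u))\,t_i'(u)\,t_j'(u)}{F(p)} .
\]
Masses are thus measured relative to the unserved population. In these units, $E(u)$ is the mass of agents with utility at most $u$, $g_i$ is the density of takers of good $i$, and $g_{ij}=g_{ji}$ is the density of agents indifferent between $i$ and $j$.

These functions are bounded and right-continuous. We have $g_i>0$ on $[0,\bar u_i)$, where $\bar u_i=U_i(1)$, and $g_i=g_{ij}=0$ from $\bar u_i$ on. I set $0/0=0$, and integrals in $u$ without limits run over $[0,\infty)$. Note that
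\begin{equation}\label{eq:E}
E(u)=1+\sum_i\int_0^ug_i,\qquad E(\infty)=\frac1{F(p)},
\end{equation}
and that $E(\infty)\leq1/(1-\sigma)$ for a feasible profile. Condition \eqref{eq:M} enters only through the next lemma.

\begin{lemma}\label{lem:dens}
For a regular profile and $i\neq j$:
\begin{enumerate}
\item[(i)] $g_{ij}/g_i$ is nonincreasing;
\item[(ii)] $Eg_{ij}\leq g_ig_j$ and $g_{ij}\leq g_i(0)g_j$;
\item[(iii)] for any choice of $n(k)\in\{i,j\}\setminus\{k\}$, $k=1,\dots,N$, we have
\[
g_{ij}'\leq g_{ij}\sum_{k=1}^N\frac{g_{n(k)k}}{g_{n(k)}}
\quad\text{in the sense of distributions;}
\]
\item[(iv)] if values are independent, then $Eg_{ij}=g_ig_j$ and $g_i/E$ is nonincreasing.
\end{enumerate}
\end{lemma}

A right-continuous function with nonpositive distributional derivative is nonincreasing, so (iii) can be integrated in the usual way.

\paragraph{Shadow prices.} Consider giving takers of good $i$ at utility level $u$ an extra $\varepsilon\zeta_i(u)$.

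\begin{lemma}\label{lem:var}
Let $U$ be regular, let $\zeta_1,\dots,\zeta_N:\R\to\R$ be Lipschitz, and set $U_i^\varepsilon=(\bar U_i+\varepsilon\,\zeta_i\circ\bar U_i)_+$. The right derivatives of $W(U^\varepsilon)/F(p)$ and $D_i(U^\varepsilon)/F(p)$ at $\varepsilon=0$ are
\begin{equation}\label{eq:var}
\dot W=\sum_i\int\zeta_ig_i,\qquad
\dot D_i=\zeta_i(0)g_i(0)+\sum_{j\neq i}\int(\zeta_i-\zeta_j)g_{ij}.
\end{equation}
\end{lemma}

I use only two kinds of perturbations. Taking $\zeta_i=-1$ raises the tolls on good $i$. Taking $\zeta_i=\xi_i$, where
\[
\xi_i(u)=t_i(u)-p_i-u,
\]
restores some of its quality. The function $\xi_i$ is concave and nondecreasing, with $\xi_i(0)=0$. If good $i$ is damaged, then $\xi_i'(0)>0$.

\begin{lemma}\label{lem:kkt}
If $U$ is optimal, there are $\mu_1,\dots,\mu_N\geq0$ such that the functions $h_i=g_i+\sum_{j\neq i}(\mu_j-\mu_i)g_{ij}$ satisfy
\begin{equation}\label{eq:kkt}
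\int h_i\geq\mu_ig_i(0)\qquad\text{and}\qquad\int\xi_ih_i\leq0\qquad\text{for all }i.
\end{equation}
\end{lemma}

\paragraph{A damaged good has an intermediate shadow price.} From now on, fix an optimal profile and suppose good $i$ is damaged. Then $\mu_i>0$, since otherwise $h_i\geq g_i$ and $\int\xi_ih_i>0$. Change the unit of utility by replacing
\[
E(u),\ g_j(u),\ g_{jk}(u),\ \xi_j(u),\ \mu_j,\ \bar u_j
\]
with
\[
E(\mu_iu),\ \mu_ig_j(\mu_iu),\ \mu_i^2g_{jk}(\mu_iu),\ \xi_j(\mu_iu),\ \mu_j/\mu_i,\ \bar u_j/\mu_i .
\]
This preserves \eqref{eq:E}, \eqref{eq:kkt}, Lemma \ref{lem:dens}, and the properties of $\xi_i$ just listed. We may therefore take $\mu_i=1$.

Split the goods into $\cH=\{k:\mu_k>1\}$ and $\cL=\{l:\mu_l\leq1\}$, so that $i\in\cL$. Below, $k$ ranges over $\cH$ and $l$ over $\cL$. Define
\[
\ell=\frac{\sum_lg_l}{E},\qquad
b=\sum_{l\neq i}(1-\mu_l)\frac{g_{il}}{g_i},\qquad
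P=\sum_k(\mu_k-1)\frac{g_{ik}}{g_i(0)},\qquad
\Theta=(b-1)\frac{g_i}{g_i(0)} .
\]
Then $b$ is nonincreasing and $h_i/g_i(0)=P-\Theta$.

\begin{lemma}\label{lem:T}
There is $T\in(0,\bar u_i]$ such that $b>1$ on $[0,T)$ and
\begin{equation}\label{eq:T}
\int_0^T(P-\Theta)\,du\geq1,\qquad\int_0^Tu\,(P-\Theta)\,du\leq0 .
\end{equation}
\end{lemma}

Since $b(0)>0$, some good has a lower shadow price than good $i$. Since $\Theta>0$ on $[0,T)$, the first inequality in \eqref{eq:T} shows that $P\not\equiv0$, so some good has a higher one. This applies to every damaged good. Goods with the lowest and highest shadow prices are therefore undamaged, which proves the last claim of the theorem.

\paragraph{Accounting for the supply.} Add the first inequality in \eqref{eq:kkt} over $\cH$. The terms involving two goods in $\cH$ cancel, leaving
\[
\sum_k\int g_k\geq\sum_k\mu_kg_k(0)+\sum_{k,l}(\mu_k-\mu_l)\int g_{kl}.
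\]
Together with \eqref{eq:E}, this gives
\begin{equation}\label{eq:acc}
\frac1{1-\sigma}\geq B+A+\eta,
\end{equation}
where $\eta=\sum_kg_k(0)$ and
\[
B=1+\sum_l\int g_l+\sum_{k,l}(1-\mu_l)\int g_{kl},\qquad
A=\sum_k(\mu_k-1)\Bigl[g_k(0)+\sum_l\int g_{kl}\Bigr].
\]
The remaining steps show that $B$ limits $\Theta$, while $A+\eta$ limits $P$. The two cannot both be small if \eqref{eq:T} is to hold.

\paragraph{Goods with low shadow prices.} The next lemma provides a substitute for $E$ that is bounded by $B$. With independent values, the function constructed is $E$ itself.

\begin{lemma}\label{lem:Ehat}
There is a Lipschitz function $\hat E\geq1$ on $[0,T]$, with $\hat E(0)=1$ and $\hat E(T)\leq B$, such that $\beta:=1+\Theta/\hat E$ is nonincreasing on $[0,T)$ and $1<\beta<\hat E'/\hat E$ almost everywhere. If values are independent, then also $\beta\leq\ell$ on $[0,T)$.
\end{lemma}

Put $X=\log\hat E(T)>0$ and $J=J(X)$, so that $B\geq e^X$.

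\begin{lemma}\label{lem:low}
There is $m\in[1,2]$ such that, with $\lambda=J/m$, we have $\beta\geq m$ on $[0,\lambda\wedge T)$ and
\begin{equation}\label{eq:P}
\int_0^{\lambda\wedge T}(\lambda-u)P(u)\,du>\frac{J}{m^2}.
\end{equation}
\end{lemma}

\paragraph{Goods with high shadow prices.} Inequality \eqref{eq:P} requires substantial substitution between good $i$ and the goods in $\cH$. This forces those goods to be plentiful.

\begin{lemma}\label{lem:high}
We have $A+\eta>2/J$. If values are independent, then $A+\eta>J/(J-\log(1+J))$.
\end{lemma}

Substituting these bounds and $B\geq e^X$ into \eqref{eq:acc} gives $1/(1-\sigma)>K_D$, and $1/(1-\sigma)>K_I$ when values are independent. No good can therefore be damaged in cases (b) and (c). \qed

\section{Discussion}\label{sec:disc}

Under \eqref{eq:M}, a program that must turn away at least one applicant in seven should screen with tolls alone, however many options it offers. The designer needs no further knowledge of the value distribution, since she only has to find the tolls at which each option fills. In programs with nearly universal coverage, the two-good intuition is less reliable. There, damages can help even without any affiliation between values, by passing demand from one option to another.

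Two questions remain open. The first is the exact threshold for dependent values. Theorems \ref{th:1} and \ref{th:2} place it in $[\sigma_D,\sigma_I]$ for every $N\geq3$, but I do not determine it. The second concerns the weight on revenue. The bounds hold for all $\gamma$, whereas sharpness is shown only for $\gamma=0$, and a designer who values revenue may be able to rely on tolls at higher coverage. As in \citet{tok}, all results concern deterministic mechanisms.

\appendix

\section{Omitted proofs}

\subsection{Proof of Lemma \ref{lem:basic}}

(i) The set of profiles is compact under uniform convergence, and $W$ is continuous. Each $D_i$ is lower semicontinuous by Fatou's lemma, so the feasible set is closed. It contains the zero profile, so an optimum exists.

If $U_i\equiv0$, replace it with $(w-1+\varepsilon)_+$. For small $\varepsilon$ this is feasible, hurts nobody, and helps types near the $i$th unit vector. An optimal profile thus has $U_i(1)>0$, and those types choose good $i$.

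(ii) The convex function $q\mapsto W(U^q)+s\cdot q$ has gradient $s-D(U^q)$ and attains its minimum over $\R^N_+$ at some $c^*$. There $D_i\leq s_i$, with equality if $c_i^*>0$. If some toll is zero, total demand is $1\geq\sigma$, so again all markets clear. Since demands are positive, $c_i^*<1$ for all $i$.

Let $c^*$ be any market-clearing tolls and let $U^q$ be feasible. Suppose $\max_i(c_i^*-q_i)>0$, and let $I$ be the set of maximizers. Everyone who chooses a good in $I$ at tolls $c^*$ still does so at tolls $q$. They are joined by the types near $c^*$ with $v_i<c_i^*$ for all $i\in I$, who have positive mass. This contradicts feasibility. Hence $q\geq c^*$, which gives both uniqueness claims.

(iii) The objective equals $(1-\gamma)W+\gamma S$, where $S$ is the integral of $xv_y$ over served types. By (i), (ii), and the hypothesis, $U^{c^*}$ is the only optimal profile. Any mechanism with this profile gives almost every type with positive utility her market-clearing option, and these types exhaust the supplies. So the market-clearing toll mechanism uniquely maximizes $W$.

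For any feasible mechanism,
\[
S\leq\int_{\text{served}}(v_y-c_y^*)\,dF+s\cdot c^*\leq W(U^{c^*})+s\cdot c^*,
\]
with equality for the market-clearing toll mechanism. Equality requires almost every type to receive her market-clearing assignment at full quality. Incentive compatibility then gives each good a single toll at full quality. These tolls clear the market, so they equal $c^*$. Thus the same mechanism uniquely maximizes $S$. \qed

\subsection{Proof of Proposition \ref{prop:two}}

Let $U$ be an optimal profile with cutoffs $p$, and write types as $(a,b)$.

\paragraph{Step 1: One good is undamaged.} For $\theta\in[0,1]^2$, let $V_i^\theta=(1-\theta_i)U_i+\theta_iU_i^p\geq U_i$. These profiles all have cutoffs $p$, and hence the same total demand. Because ties are null, $D_1(V^\theta)$ is continuous in $\theta$. It is at least $D_1(U)$ at $(1,0)$ and at most $D_1(U)$ at $(0,1)$. So $D(V^\theta)=D(U)$ for some $\theta$ with $\max_i\theta_i=1$.

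By optimality and continuity, $V^\theta$ and $U$ give every type the same utility. Looking at types $(a,0)$ and $(0,b)$ shows that $V^\theta=U$. One good, say good 1, is therefore undamaged.

\paragraph{Step 2: A formula for the welfare difference.} Let $q$ be the market-clearing tolls for the supplies $D(U)$. Then $U^q$ is feasible, $q_1,q_2<1$, and $F(q)=F(p)$. Define
\[
\alpha(b)=p_1+U_2(b),\qquad\alpha^*(b)=q_1+(b-q_2)_+ .
\]
Let $C$ and $C^*$ be the subsets of $[0,2]\times[0,1]$ where $a>\alpha(b)$ and $a>\alpha^*(b)$, respectively, and set $f=0$ for $a>1$. Both sets have probability $D_1(U)$, so $C\setminus C^*$ and $C^*\setminus C$ have the same probability $\pi$.

Utility under $U$ is $\max\{a,\alpha(b)\}-p_1$, so Fubini's theorem gives $W(U)=2-p_1-\int_CF_2\,da\,db$. The same computation applies to $U^q$. Hence
\begin{equation}\label{eq:diff}
W(U^q)-W(U)=p_1-q_1+\int_{C\setminus C^*}F_2-\int_{C^*\setminus C}F_2 .
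\end{equation}
If $\pi=0$, then $\alpha=\alpha^*$ wherever $\alpha^*<1$. This includes $[0,q_2]$ and an interval to its right, so convexity and the Lipschitz bound give $U=U^q$. By Lemma \ref{lem:basic}(iii), it remains only to rule out $\pi>0$.

\paragraph{Step 3: The boundaries cross once.} First, $p_1\geq q_1$. Otherwise $F(p)=F(q)$ gives $p_2\geq q_2$, so $\alpha<\alpha^*$ and $C$ has higher probability than $C^*$. Second, $p_2\leq q_2$. Otherwise $F(p)=F(q)$ forces $p_1=q_1=0$. Then $\alpha\leq\alpha^*$, strictly for $b>q_2$, with the same contradiction.

It follows that $\alpha-\alpha^*$ is nonnegative on $[0,q_2]$ and nonincreasing on $[q_2,1]$. Suppose $\pi>0$, and let $b_0$ be the last point at which this difference is nonnegative. Then $a_0:=\alpha(b_0)=\alpha^*(b_0)$ and $(a_0,b_0)\in(0,1)^2$. Both boundaries have slopes in $[0,1]$, so
\[
0\leq a-a_0\leq b-b_0\ \text{ on }C\setminus C^*,\qquad
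0\leq a_0-a\leq b_0-b\ \text{ on }C^*\setminus C .
\]
Let $R_0=(F_2/f)(a_0,b_0)>0$. The monotonicity condition gives $F_2\geq R_0f$ on the first set and $F_2\leq R_0f$ on the second, almost everywhere. So \eqref{eq:diff} is at least $p_1-q_1$, and optimality requires $p_1=q_1$.

In that case $p_2<q_2$, since otherwise $\alpha\leq\alpha^*$ and $\pi=0$. Then $F(p)=F(q)$ forces $p_1=0$, and $C^*\setminus C$ contains the set $\{p_2<b<q_2,\ 0<a\leq U_2(b)\}$. As $F_2/f\to0$ when $a\to0$, we have $F_2<R_0f$ on a part of this set with positive area. So \eqref{eq:diff} is strictly positive, a contradiction. \qed

\subsection{Proof of Lemma \ref{lem:reg}}

We have $p_i<1$ by Lemma \ref{lem:basic}, and $p_i>0$ because $F(p)\geq1-\sigma>0$. Suppose $U_i'(p_i+)=0$. For small $\varepsilon>0$, define $\Delta$ by $U_i(p_i+\Delta)=\varepsilon$. As $\varepsilon\to0$, we have $\Delta\to0$ and $\Delta/\varepsilon\to\infty$.

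First replace every $U_j$ with $(U_j-\varepsilon)_+$. Welfare falls by at most $\varepsilon$ and no demand rises. Types with $p_i<v_i<p_i+\Delta$ and $v_j<p_j$ for $j\neq i$ drop out, so $D_i$ falls by at least $\kappa\Delta$ for a constant $\kappa>0$.

Next, extend $U_i$ beyond $1$ with slope $1$, and change the $i$th function to $(U_i(w+\delta)-\varepsilon)_+$, where $\delta=\kappa\Delta/\max f$. This gives a profile once $\delta<p_i$. For each $v_{-i}$, the threshold for choosing good $i$ falls by $\delta$, so $D_i$ rises by at most $\kappa\Delta$. No other demand rises, and the new profile is feasible.

Nobody loses in the second step. Let $w_0=(1+p_i)/2$. For small $\varepsilon$, types with $v_i>w_0$ and $v_j<p_j$ for $j\neq i$ gain at least $\delta U_i'(w_0+)$. The total gain is at least a positive constant times $\Delta$, which eventually exceeds $\varepsilon$. This contradicts optimality. \qed

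\subsection{Proof of Lemma \ref{lem:dens}}

Write $R_{ij}=F_{ij}/F_i$. This ratio is zero for $v_j\geq1$, and it is constant in $v_k$ on $[1,\infty)$ for $k\neq i,j$. So \eqref{eq:M} extends to all strictly positive $v$ with $v_i<1$.

On $[0,\bar u_i)$ we have $g_{ij}/g_i=R_{ij}(t(u))\,t_j'(u)$, a product of nonnegative nonincreasing functions. This proves (i). For $v_i<1$,
\[
F_j(v)=\int_0^{v_i}F_{ij}(w,v_{-i})\,dw\geq R_{ij}(v)\int_0^{v_i}F_i(w,v_{-i})\,dw=R_{ij}(v)F(v),
\]
which gives $Eg_{ij}\leq g_ig_j$. Combining this at $u=0$ with (i) gives $g_{ij}/g_j\leq g_i(0)$, proving (ii). If $F=\prod_iG_i$, then $FF_{ij}=F_iF_j$ and $g_i/E=(G_i'/G_i)(t_i)\,t_i'$, which proves (iv).

For (iii), take $\delta>0$ with $u+\delta<\min\{\bar u_i,\bar u_j\}$. Move from $t(u)$ to $t(u+\delta)$ one coordinate at a time. While coordinate $k$ moves, $F_{ij}/F_{n(k)}$ does not increase. By \eqref{eq:M} and the concavity of $t_k$, the increase in $\log F_{n(k)}$ is at most $\delta\,t_k'(u)R_{n(k)k}(t(u))$. Since $t_i't_j'$ is nonincreasing,
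\[
g_{ij}(u+\delta)\leq g_{ij}(u)\exp\Bigl(\delta\sum_{k=1}^N\frac{g_{n(k)k}(u)}{g_{n(k)}(u)}\Bigr).
\]
For larger $u+\delta$ the left side is zero, so the inequality holds for all $u\geq0$ and $\delta>0$. The sum is bounded by (ii). Subtract $g_{ij}(u)$, divide by $\delta$, integrate against a nonnegative test function, and let $\delta\to0$. \qed

\subsection{Proof of Lemma \ref{lem:var}}

Almost every type has a unique best choice among the goods and the outside option. The utility of takers of good $i$ has density $F(p)g_i$. The formula for $\dot W$ follows by dominated convergence.

For small $\varepsilon$, the maps $\phi_j=\mathrm{id}+\varepsilon\zeta_j$ are increasing bijections of $\R$, and
\[
D_i(U^\varepsilon)=\int_{\phi_i^{-1}(0)}^{\bar u_i}
F_i\Bigl(t_i(u),\bigl(t_j(\phi_j^{-1}(\phi_i(u)))\bigr)_{j\neq i}\Bigr)\,t_i'(u)\,du .
\]
Here $\phi_i^{-1}(0)=-\varepsilon\zeta_i(0)+O(\varepsilon^2)$ and $\phi_j^{-1}(\phi_i(u))=u+\varepsilon(\zeta_i-\zeta_j)(u)+O(\varepsilon^2)$, uniformly on bounded sets. The integrand is continuous at $(u,\varepsilon)=(0,0)$, so the lower limit contributes $F(p)\zeta_i(0)g_i(0)$.

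The function $F_i$ is Lipschitz in $v_{-i}$, and continuously differentiable in $v_{-i}$ where these coordinates are positive and different from $1$. Each $t_j$ is Lipschitz and differentiable outside a countable set. The difference quotients of the integrand are therefore bounded, and they converge to $F(p)\sum_{j\neq i}(\zeta_i-\zeta_j)g_{ij}$ for almost every $u>0$. Dominated convergence completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:kkt}}

For $\theta,\alpha\in\R^N_+$, take $\zeta_i=\theta_i\xi_i-\alpha_i$. Then
\[
U_i^\varepsilon(w)=\bigl((1-\varepsilon\theta_i)\bar U_i(w)+\varepsilon\theta_i(w-p_i)-\varepsilon\alpha_i\bigr)_+
\]
defines a profile for small $\varepsilon$. The resulting vectors $(\dot W,-\dot D)$ form a convex cone in $\R^{N+1}$. By optimality, this cone misses the open positive orthant. So there is a nonzero $(\mu_0,\mu)\geq0$ with $\mu_0\dot W-\mu\cdot\dot D\leq0$ on the cone.

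Taking $\theta=0$ and $\alpha=(1,\dots,1)$ gives $\dot D_i=-g_i(0)<0$ for all $i$. Hence $\mu_0>0$, and we normalize it to $1$. By \eqref{eq:var},
\[
0\geq\dot W-\mu\cdot\dot D=\sum_i\Bigl[\int\zeta_ih_i-\mu_i\zeta_i(0)g_i(0)\Bigr].
\]
Letting $(\theta,\alpha)$ run through the unit vectors gives \eqref{eq:kkt}. \qed

\subsection{Proof of Lemma \ref{lem:T}}

Let $h=P-\Theta$, $Z(u)=\int_u^{\bar u_i}h$, and $Y(u)=\int_0^uZ$. By \eqref{eq:kkt}, $Z(0)\geq1$ and $\int_0^{\bar u_i}\xi_i'Z=\int\xi_ih\leq0$. The function $\xi_i'$ is nonnegative, nonincreasing, and positive near zero, so it is a nonzero positive mixture of indicators of initial intervals. Hence $Y\leq0$ somewhere on $(0,\bar u_i]$.

Since $Y>0$ just to the right of zero, $Y$ has a smallest minimizer $T$ on $(0,\bar u_i]$. Whether $T$ is interior or equals $\bar u_i$, we have $Z(T)=0$. Thus $\int_0^Th=Z(0)\geq1$ and $\int_0^Tuh=Y(T)\leq0$.

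Suppose $b(u_0)\leq1$ for some $u_0\in(0,T)$. Then $h\geq0$ on $[u_0,T]$, so $Z\geq0$ there and $Y(u_0)\leq Y(T)$. This contradicts the choice of $T$. \qed

\subsection{Proof of Lemma \ref{lem:Ehat}}

Work on $[0,T)$, where $b>1$ and $g_i>0$. Define
\[
Q=\frac{b\,g_i}{g_i(0)}=\sum_{l\neq i}(1-\mu_l)\frac{g_{il}}{g_i(0)},\qquad
\omega_l=\sum_k\frac{g_{kl}}{g_l},\qquad
\omega=\frac1b\sum_{l\neq i}(1-\mu_l)\frac{g_{il}}{g_i}\,\omega_l .
\]
Then $\Theta=Q(1-1/b)$, and $\omega$ is a weighted average of the $\omega_l$. Since $0\leq1-\mu_l\leq1$, Lemma \ref{lem:dens}(ii) gives
\begin{equation}\label{eq:four}
Q<E\ell,\qquad b\leq\ell,\qquad E\omega\leq\sum_kg_k,\qquad E\omega\leq\sum_{k,l}(1-\mu_l)g_{kl}.
\end{equation}
The first inequality is strict because $E\ell$ includes $g_i$. The last uses $Eg_{il}/g_i\leq g_l$ and $b>1$.

Apply Lemma \ref{lem:dens}(iii) to the pair $(i,l)$, choosing $n=l$ on $\cH\cup\{i\}$ and $n=i$ elsewhere. With part (ii), this gives $g_{il}'\leq g_{il}(\ell+\omega_l)$. Summing over $l$ yields $Q'\leq Q(\ell+\omega)$.

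Let $\hat E$ solve $\hat E'=E\ell+\omega\hat E$ with $\hat E(0)=1$. By \eqref{eq:E} and the third inequality in \eqref{eq:four}, $(E-\hat E)'\geq\omega(E-\hat E)$, so $\hat E\leq E$. The fourth inequality then gives $\hat E(T)\leq B$.

Put $\hat\rho=E\ell/\hat E+\omega$, which equals $\hat E'/\hat E$ almost everywhere. Since $\hat\rho\geq\ell+\omega$, the ratio $Q/\hat E$ is nonincreasing. So is $\beta-1=(Q/\hat E)(1-1/b)$. The first two inequalities in \eqref{eq:four} give $Q/\hat E<\hat\rho$ and $b\leq\hat\rho$, whence
\[
0<\beta-1<\hat\rho\,(1-1/\hat\rho)=\hat\rho-1 .
\]
If values are independent, then $E\omega=\sum_kg_k$ by Lemma \ref{lem:dens}(iv). So $\hat E=E$, and $\beta-1\leq\ell(1-1/\ell)=\ell-1$. \qed

\subsection{Proof of Lemma \ref{lem:low}}

Set $\beta=1$ on $[T,\infty)$. The function $u\mapsto u\min\{\beta(u),2\}$ starts at zero, tends to infinity, and has no upward jumps. It therefore equals $J$ at some $\lambda>0$. Let $m=\min\{\beta(\lambda),2\}$. Then $\lambda=J/m$ and $\beta\geq m$ on $[0,\lambda]$.

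By \eqref{eq:T}, $\int_0^T(\lambda-u)(P-\Theta)\,du\geq\lambda$. Since $P\geq0$,
\[
\int_0^{\lambda\wedge T}(\lambda-u)P\,du\geq\frac Jm-\int_0^T(u-\lambda)\Theta\,du .
\]
Writing $\nu=(m-1)/m^2$, it thus suffices to prove
\begin{equation}\label{eq:Theta}
\int_0^T(u-\lambda)\Theta\,du<\nu J .
\end{equation}
If $\lambda\geq T$, the left side is negative and we are done. So let $\lambda<T$, in which case $m>1$. Put $\Lambda=\log\hat E$, so that $\Lambda'>\beta$ almost everywhere and $\Theta=e^\Lambda(\beta-1)$.

On $(0,\lambda]$ we have $\Theta>(m-1)e^{mu}$, and so
\begin{equation}\label{eq:left}
\int_0^\lambda(\lambda-u)\Theta\,du>\nu\,(e^J-1-J).
\end{equation}
On $(\lambda,T)$ we have $\Lambda(u)-J\geq(u-\lambda)\beta(u)$, because $\beta$ is nonincreasing. We also have $(\beta-1)/\beta^2\leq\nu$ there. Indeed, $z\mapsto(z-1)/z^2$ increases on $[1,2]$ and peaks at $2$, and either $m=2$ or $\beta(u)\leq m$. Consequently
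\[
(u-\lambda)(\beta-1)\leq\nu(u-\lambda)\beta^2\leq\nu(\Lambda-J)\Lambda' .
\]
Multiplying by $e^\Lambda$ and integrating,
\begin{equation}\label{eq:right}
\int_\lambda^T(u-\lambda)\Theta\,du\leq\nu\int_J^X(z-J)e^z\,dz
=\nu\bigl[(X-J-1)e^X+e^J\bigr]=\nu\,(e^J-1),
\end{equation}
where the last step uses the definition of $J$. Subtracting \eqref{eq:left} from \eqref{eq:right} gives \eqref{eq:Theta}. \qed

\subsection{Proof of Lemma \ref{lem:high}}

For $z\geq0$, let $\psi(z)=(e^z-1-z)/z^2=\sum_{n\geq0}z^n/(n+2)!$. The coefficient of $z^n$ in $\psi'$ is $(n+1)/(n+3)!$. In $\psi^2$, it is $1/4$ for $n=0$ and at least $1/(n+2)!$ for $n\geq1$. Hence $0\leq\psi'\leq\psi^2$, and
\begin{equation}\label{eq:psi}
1/\psi(z+\delta)\geq1/\psi(z)-\delta\qquad\text{for all }z,\delta\geq0 .
\end{equation}

\paragraph{Step 1: The general bound.} Apply Lemma \ref{lem:dens}(iii) to the pair $(i,k)$, choosing $n=k$ on $\cL$ and $n=i$ on $\cH$. Part (ii) gives $g_{ik}/g_k\leq g_i(0)$ and $\sum_{k'\in\cH}g_{ik'}/g_i\leq\eta$. Thus
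\[
g_{ik}'\leq g_i(0)\sum_lg_{kl}+\eta\,g_{ik},\qquad g_{ik}(0)\leq g_i(0)g_k(0).
\]
Multiplying by $e^{-\eta u}(\mu_k-1)/g_i(0)$, summing, and integrating shows that $P(u)\leq Ae^{\eta u}$. By \eqref{eq:P},
\[
\frac{J}{m^2}<A\int_0^\lambda(\lambda-u)e^{\eta u}\,du=A\lambda^2\psi(\eta\lambda).
\]
Now \eqref{eq:psi} and $\lambda\leq J$ give
\[
A>\frac1{J\psi(\eta\lambda)}\geq\frac{2-\eta\lambda}{J}\geq\frac2J-\eta .
\]

\paragraph{Step 2: Independent values.} Let $a=\sum_k(\mu_k-1)g_k/E$. By Lemma \ref{lem:dens}, $a$ is nonincreasing and
\[
P\leq Ea,\qquad A=a(0)+\int Ea\ell,\qquad E'\leq E(\ell+\eta).
\]
Let $d>0$ solve $d+md^2\psi((m+\eta)d)=\lambda$, and put $R=d^2\psi((m+\eta)d)$, so that $\lambda=d+mR$. The function
\[
\chi(u)=(d-u)_+^2\,\psi\bigl((m+\eta)(d-u)_+\bigr)
\]
satisfies $0\leq\chi\leq\chi(0)=R$ and $\chi'=-(d-u)_+-(m+\eta)\chi$. On $[0,\lambda\wedge T)$ we have $\ell\geq\beta\geq m$, so
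\[
(\chi E)'\leq E\bigl[u-d+\chi(\ell-m)\bigr]\leq E\bigl[R\ell-(\lambda-u)\bigr].
\]
Multiply by $a$ and integrate over $[0,\lambda\wedge T]$. As $a$ is nonnegative and nonincreasing, integration by parts shows that the left side is at least $-Ra(0)$. With \eqref{eq:P}, we obtain
\[
\frac J{m^2}<\int_0^{\lambda\wedge T}(\lambda-u)Ea\,du\leq RA .
\]
Writing $z=md$, this says
\[
A>\frac{\lambda}{mR}=1+\frac1{z\,\psi((m+\eta)d)} .
\]
The equation for $d$ gives $J=z+z^2\psi((m+\eta)d)\geq e^z-1$, so $z\leq z^*:=\log(1+J)$. Since $m\geq1$, we also have $(m+\eta)d\leq(1+\eta)z^*$. By \eqref{eq:psi} and the identity $(z^*)^2\psi(z^*)=J-z^*$,
\[
A>1+\frac1{z^*\psi((1+\eta)z^*)}\geq1+\frac1{z^*\psi(z^*)}-\eta=\frac J{J-z^*}-\eta .
\]
This is the claimed bound. \qed

\subsection{Proof of Theorem \ref{th:2}}

By Lemma \ref{lem:basic}(ii), it is enough to find a market in which some feasible profile has higher welfare than $U^{c^*}$. Suppose values are independent and $U^p$ is a regular profile with no damaged good. Write $\rho_j(u)=(G_j'/G_j)(p_j+u)$. Then $E(u)=\exp\int_0^u\sum_j\rho_j$, and \eqref{eq:var} becomes
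\begin{equation}\label{eq:varind}
\dot W=\sum_j\int\zeta_jE\rho_j,\qquad
\dot D_j=\zeta_j(0)\rho_j(0)+\sum_{n\neq j}\int(\zeta_j-\zeta_n)E\rho_j\rho_n .
\end{equation}
I first choose functions $\rho_j$ and $\zeta_j$ that make $\dot W$ positive and every $\dot D_j$ negative. I then construct distributions that generate them.

\paragraph{Step 1: Step functions.} Let $K=1/(1-\sigma)>K_I$. Let $X$ attain the minimum defining $K_I$ in \eqref{eq:K}, and put $J=J(X)$ and $z=\log(1+J)<X$. Since $(K-e^X)(J-z)>J$, we can pick $r$ with
\begin{equation}\label{eq:r}
0<r<J-z,\qquad r\,(K-e^X)>J .
\end{equation}
For small $\delta>0$, set
\[
\rho_1=\delta\,\mathbf 1_{[0,X)},\qquad
\rho_2=\delta\,\mathbf 1_{[0,z)}+\delta^2\,\mathbf 1_{[z,\bar u]},\qquad
\rho_j=\frac{\mathbf 1_{[0,X)}}{N-2}\quad(j\geq3),
\]
where $\bar u>X$ is chosen so that $\sum_j\int\rho_j=\log K$. This is possible because $K>e^X$. For a number $\lambda$ to be fixed below, take
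\[
\zeta_1(u)=\lambda-u,\qquad\zeta_2=\delta r,\qquad\zeta_j=-\delta^2\quad(j\geq3).
\]
As $\delta\to0$, $E(u)\to e^u$ uniformly on $[0,X]$. Since $\sum_j\int E\rho_j=K-1$, it follows that $\int E\rho_2\to K-e^X$. Therefore
\begin{align*}
\dot D_1/\delta&\to\lambda+\int_0^X(\lambda-u)e^u\,du=e^X(\lambda-J),\\
\dot D_2/\delta^2&\to re^z-\int_0^z(\lambda-u)e^u\,du,\\
\dot W/\delta&\to\int_0^X(\lambda-u)e^u\,du+r\,(K-e^X).
\end{align*}
At $\lambda=J$, the second limit is $e^z(r-J+z)<0$ and the third is $r(K-e^X)-J>0$, by \eqref{eq:r}. Fix $\lambda$ slightly below $J$, and then fix $\delta$ small. We obtain $\dot D_1<0$, $\dot D_2<0$, and $\dot W>0$.

For $j\geq3$, now raise the value of $\rho_j$ at the single point $0$. No integral in \eqref{eq:varind} changes. Since $\zeta_j(0)<0$, a large enough value makes $\dot D_j<0$.

\paragraph{Step 2: Smoothing.} The expressions in \eqref{eq:varind} are continuous in the numbers $\rho_j(0)$ and the functions $\rho_j\in L^2[0,\bar u]$. Each $\rho_j$ can be approximated in $L^2[0,\bar u]$ by strictly positive, strictly decreasing Lipschitz functions with the same value at $0$. Take close approximations, and multiply them by a common constant near $1$ to restore $\sum_j\int\rho_j=\log K$. All the strict inequalities survive.

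\paragraph{Step 3: The market.} Let values lie in $[0,1+\bar u]$; dividing all values and tolls by $1+\bar u$ returns us to the unit cube. Define
\[
\varrho_j(w)=\begin{cases}\rho_j(0)-1+1/w,&0<w\leq1,\\ \rho_j(w-1),&1<w\leq1+\bar u,\end{cases}
\qquad G_j(w)=\exp\Bigl(-\int_w^{1+\bar u}\varrho_j\Bigr).
\]
The function $\varrho_j=G_j'/G_j$ is positive, continuous, and strictly decreasing. On $[0,1]$ we have $G_j(w)=G_j(1)\,w\,e^{(\rho_j(0)-1)(w-1)}$. So $G_j$ is a distribution function with a strictly positive Lipschitz density on $[0,1+\bar u]$.

Let the supplies be the demands at the tolls $p=(1,\dots,1)$. They are positive and add up to $1-F(p)=1-1/K=\sigma$, and $p$ clears the market. The perturbation $U^\varepsilon$ offers good 1 at quality $1-\varepsilon$ and toll $1-\varepsilon(1+\lambda)$. It offers good 2 undamaged at toll $1-\varepsilon\delta r$, and each other good undamaged at toll $1+\varepsilon\delta^2$. For small $\varepsilon>0$, these tolls are positive. By Lemma \ref{lem:var}, every demand is then below its supply and welfare is strictly higher than under $U^p$. \qed

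\section{Verifying examples}

\subsection{Verifying Example \ref{ex:1}}

We have
\[
\frac{F_2}{f}(v)=\int_0^{v_1}e^{\kappa[w^2-2w(v_1-v_2)]}\,dw,
\]
which is nondecreasing in $v_2$ and along $(1,1)$. The case of $F_1/f$ is symmetric. The integral is at least $1/2$ at $v=(1/2,1/2)$. At $v=(1,1/2)$ it equals $\int_0^1e^{-\kappa w(1-w)}\,dw$, which tends to zero as $\kappa\to\infty$. For large $\kappa$, the ratio therefore fails to be nondecreasing in $v_1$.

\subsection{Verifying Example \ref{ex:2}}

Integrating in the variables $\log v_j$ shows that $F(v)=\varphi(\sum_j\log v_j)$, where $\varphi$ is proportional to the $N$-fold integral from $-\infty$ of $z\mapsto\exp(z-\kappa e^z)$. This integrand is log-concave, and integration from $-\infty$ preserves log-concavity \citep{bb}. So $\varphi'$ is log-concave. It follows that
\[
\frac{F_{ij}}{F_i}(v)=\frac1{v_j}\cdot\frac{\varphi''}{\varphi'}\Bigl(\sum_k\log v_k\Bigr)
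\]
is a product of positive functions that are nonincreasing in every coordinate.

\end{document}
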